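\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Li}{Li}

\title{A Local-Global Principle for the Values\\ of Linear Recurrence Sequences}
\author{Claude}
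\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Skolem Conjecture predicts that a number which is congruent to a term of a simple linear recurrence sequence (LRS) $u$ for every modulus is itself a term of $u$. Apart from special families, it is open once the characteristic roots generate a group of rank two.

We prove this principle with the number replaced by a second simple LRS $v$, not constant on any arithmetic progression: if each term of $v$ is congruent to a term of $u$ for every modulus, then each term of $v$ is a term of $u$. The result is unconditional, holds in every order and rank, and needs only squarefree moduli. More precisely, the Skolem Conjecture holds for the equation $u_n=v_k$ for all but $O(X^\eps)$ of the integers $|k|\le X$. We obtain the same bound for a wide class of exponential equations in any number of unknowns. Subject to the $p$-adic Schanuel Conjecture, we also treat general one-parameter exponential families of LRS.

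All of these results follow from a covering theorem for the profinite solutions of an arbitrary exponential equation, which is a local counterpart of Laurent's theorem. The case of constant $v$, which is the Skolem Conjecture itself, remains open.
\end{abstract}

\section{Introduction}

\subsection{The Skolem Conjecture}
Let $K$ be a number field, $S$ a finite set of its prime ideals, and $\OO_S$ the ring of $S$-integers. By a \emph{simple LRS} we mean a two-sided sequence
\[
u_n=\sum_{i} a_i\lambda_i^n \qquad (n\in\ZZ)
\]
with non-zero coefficients $a_i\in\OO_S$ and distinct \emph{roots} $\lambda_i\in\OO_S^\times$. Its \emph{rank} is that of the group generated by the roots. It is \emph{non-degenerate} if no quotient of two different roots is a root of unity. The following goes back to Skolem \cite{Sk}.

\begin{conjecture}[Skolem Conjecture]\label{conj}
Let $u$ be a simple LRS and $c\in\OO_S$. If $u_n\equiv c$ is soluble modulo every non-zero ideal of $\OO_S$, then $u_n=c$ for some $n\in\ZZ$.
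\end{conjecture}

One usually takes $c=0$, which is no loss as $u-c$ is again a simple LRS. The conjecture is known when $u-c$ has two terms \cite{Sch75,Sch77}, in rank one \cite{BBL}, and for some special families (see the references in \cite{BLNOPW}). Bert\'ok and Hajdu \cite{BH} showed that a version of it holds for almost all integers $c$, by counting the values of the left-hand side to moduli with small Carmichael function.

Bacik \cite{Ba} recently proved a local-global principle in arbitrary rank for the \emph{common} zeros of two coprime LRS, subject to the $p$-adic Schanuel Conjecture. OpenAI has since announced a proof of that conjecture (as reported in \cite{VP}), and decidability of the Skolem Problem has been announced as well \cite{JH}. None of this settles Conjecture~\ref{conj}. Bacik's argument rests on having two equations in one $p$-adic unknown, whereas a single equation often has irrational $p$-adic solutions.

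\subsection{Replacing the constant by a sequence}
Call an equation \emph{locally soluble} if it is soluble modulo every squarefree non-zero ideal of $\OO_S$. This asks less than the hypothesis of Conjecture~\ref{conj}. Arithmetic progressions are always infinite and two-sided. Our main result is the following.

\begin{theorem}[Local-Global Principle for Values of LRS]\label{thm:incl}
Let $u,v$ be simple LRS, and suppose that $v$ is not constant on any arithmetic progression. If, for each $k\in\ZZ$, the equation $u_n=v_k$ in the unknown $n$ is locally soluble, then every term of $v$ is a term of $u$.
\end{theorem}

For geometric progressions $u_n=\alpha^n$ and $v_k=\beta^k$ this is classical \cite{Sch75}. We know of no earlier result of this kind in arbitrary rank. Theorem~\ref{thm:incl} follows from a quantitative statement about the individual equations.

\begin{theorem}\label{thm:values}
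Let $u,v$ be simple LRS, with $v$ not constant on any arithmetic progression. There is a finite, possibly empty, union $\cT$ of arithmetic progressions such that:
\begin{enumerate}
\item $v_k$ is a term of $u$ for every $k\in\cT$;
\item for every $\eps>0$, only $O(X^\eps)$ integers $k\notin\cT$ with $|k|\le X$ make $u_n=v_k$ locally soluble.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds with $c=v_k$ for all but $O(X^\eps)$ of the integers $|k|\le X$.
\end{theorem}

The sequence $v$ has only $O(\log H)$ terms of height at most $H$, and its period to any modulus obeys the same bound as that of $u$. So the counting of values in \cite{BH} gives no information here.

\subsection{Other exponential families}
Skolem's question allowed several unknowns. An \emph{exponential sum} in $m$ variables is a function
\begin{equation}\label{eq:F}
F(z)=\sum_{i=1}^t c_i\chi_i(z)\qquad(z\in\ZZ^m),
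\end{equation}
where $t\ge1$, the $c_i\in\OO_S$ are non-zero, and the \emph{characters} $\chi_i\colon\ZZ^m\to\OO_S^\times$ are homomorphisms.

\begin{theorem}\label{thm:many}
Let $U$ be an exponential sum in any number $s$ of variables. Let $v$ be a non-degenerate simple LRS with a root none of whose positive powers lies in the group generated by the values of the characters of $U$. Then, for every $\eps>0$, the equation $U(n_1,\dots,n_s)=v_k$ is locally soluble for only $O(X^\eps)$ integers $|k|\le X$.
\end{theorem}

For instance, fix $t$. For all but $O(X^\eps)$ indices $0\le k\le X$, a congruence shows that the $k$-th Fibonacci number is not a sum of $t$ numbers $\pm2^a3^b$.

With one unknown, the parameter can enter the equation in an arbitrary way. Let $F(n,k)$ be an exponential sum whose characters are distinct and take values in a torsion-free group. They generate a free abelian group $\cX$, and we view $F$ as an element of the Laurent polynomial ring $K[\cX]$. A \emph{shift factor} of $F$ is a non-unit divisor of $F$ which is a function of a single linear form $an+bk$.

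\begin{theorem}\label{thm:general}
Assume the $p$-adic Schanuel Conjecture, and let $F(n,k)$ be as above, with no shift factor. There is a finite union $\cT$ of arithmetic progressions such that $F(n,k)=0$ has a solution $n\in\ZZ$ for every $k\in\cT$, while the $k\notin\cT$ for which it is soluble modulo every non-zero ideal have density zero.
\end{theorem}

This is our only conditional result. Allowing shift factors would imply Conjecture~\ref{conj} (Example~\ref{ex:shift}).

\subsection{Profinite solutions}
For a prime $\pp\notin S$, the sum \eqref{eq:F} extends continuously to a map $\Zh^m\to\OO_\pp$. Put
\[
Z(F)=\{z\in\Zh^m : F(z)\equiv0 \bmod \pp \text{ for all }\pp\notin S\}.
\]
By compactness, $F=0$ is locally soluble exactly when $Z(F)\neq\varnothing$. Throughout, a \emph{partition} is a partition $\cP$ of $\{1,\dots,t\}$ into blocks of size at least two, and
\[
\Lambda_\cP=\{d\in\ZZ^m : \chi_i(d)/\chi_j(d)\text{ is a root of unity whenever $i,j$ share a block}\}.
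\]
By Laurent's theorem \cite{La}, finitely many cosets of the lattices $\Lambda_\cP$ cover the integer solutions. We show that something close to this holds for the profinite solutions.

\begin{theorem}\label{thm:cover-intro}
Let $F$ be any exponential sum and $\eps>0$. For all large $X$, the set $Z(F)$ is covered by at most $X^\eps$ cosets of groups $\Lambda_\cP+N\Zh^m$ with $N\ge X$.
\end{theorem}

The idea is to read off a solution one $\ell$-adic digit at a time. Let $q$ be a large prime with $q-1=a\ell^s$ and $\ell\nmid a$. If two solutions agree modulo $a\ell^{s-1}$, then modulo $q$ their terms differ by $\ell$-th roots of unity. A linear equation has few solutions in roots of unity, so the $s$-th digit is almost determined by the earlier ones and by the class modulo $a$.

Two difficulties remain. Specifying the class modulo $a$ costs far more than one digit, so a few cofactors $a$ must serve nearly all digits. Also, the pattern of vanishing sub-sums varies with $q$ in a way we cannot control. We overcome this with primes that serve several digits at once, together with a colouring lemma.

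The search for many primes with a common cofactor goes back to Prachar \cite{Pr}. Our second-moment argument is of the kind used by Erd\H{o}s and Odlyzko \cite{EO}.

\section{Preliminaries}

\subsection{Exponential sums}
Enlarging $K$ or $S$ can only enlarge $Z(F)$. We therefore assume that $S\ne\varnothing$ and that all $c_i$ lie in $\Gamma=\OO_S^\times$. Let $r\ge1$ be the rank of $\Gamma$, let $\mu_K$ be its torsion subgroup, and put $W=|\mu_K|$. The profinite completion of $\Gamma$ is $\Gh\cong\mu_K\times\Zh^r$. Each character extends to a map $\Zh^m\to\Gh$, and $\Gh$ maps to $\OO_\pp^\times$ for every $\pp\notin S$.

We say that $z$ \emph{splits along $\cP$ modulo $\pp$} if, for each block $I$, the sum $\sum_{i\in I}c_i\chi_i(z)$ vanishes modulo $\pp$ and none of its proper non-empty sub-sums does. Every $z\in Z(F)$ splits along some partition modulo each $\pp\notin S$.

\subsection{Roots of unity and Kummer theory}

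\begin{lemma}\label{lem:roots}
There are $C_1=C_1(t)$ and $q_0=q_0(P,t)$ with the following property. Let $q>q_0$ be prime, $t'\le t$, and $a_1,\dots,a_{t'}\in\FF_q^\times$. Then $\sum a_i\xi_i=0$ has at most $C_1$ solutions in $\FF_q$ with $\xi_1=1$, all $\xi_i^P=1$, and no vanishing proper sub-sum.
\end{lemma}
\begin{proof}
Over $\mathbb{C}$, for arbitrary non-zero coefficients and roots of unity of arbitrary order, such a bound is a theorem of Schlickewei, sharpened by Evertse \cite{Ev}. For fixed $P$ and $t$ the assertion is a first-order sentence. It therefore holds in all algebraically closed fields of large enough characteristic.
\end{proof}

The next lemma is a variant of known arguments \cite{Pe,St}. It plays the part that avoiding twisted rational zeros plays in \cite{Ba}.

\begin{lemma}\label{lem:kummer}
Let $\gamma_1,\dots,\gamma_b\in\Gh\setminus\{1\}$. There are $M\ge1$ and $\tau\in\Gal(E/K')$, where $K'=K(\zeta_M)$ and $E=K'(\Gamma^{1/M})$, with the following property. If a prime $\qq\nmid M$ of $K'$, not above $S$, has Frobenius $\tau$, then no element of any coset $\gamma_i\Gh^M$ is congruent to $1$ modulo $\qq$.
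\end{lemma}
\begin{proof}
Let $M$ be a large factorial and $\Delta=\Gamma/(\Gamma\cap K'^{\times M})$. If $g\in\Gamma$ is an $M$-th power in $K'$, then $g^W\in\Gamma^M$ by Schinzel's theorem on abelian binomials \cite[Theorem~2]{Sch77}. So $W$ kills the kernel of $\Gamma/\Gamma^M\to\Delta$. Hence, for large $M$, each $\gamma_i\notin\mu_K$ has order greater than $bW$ in $\Delta$. Also, for large $M$ all roots of unity in $K'$ have order dividing $M$, so $\mu_K$ embeds in $\Delta$.

A random character of $\Delta$ is injective on $\mu_K$ with probability at least $1/W$. It kills a given $\gamma_i\notin\mu_K$ with probability less than $1/(bW)$. Thus some character kills no $\gamma_i$. Let $\tau$ correspond to it under Kummer duality. For $\qq$ as in the statement, this character is the $M$-th power residue symbol, so no $\gamma_i$ is an $M$-th power modulo $\qq$.
\end{proof}

\subsection{The distribution of primes}
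We use the following consequence of a theorem of Thorner and Zaman \cite[Theorem~1.4]{TZ}.

\begin{theorem}\label{thm:TZ}
There is an absolute constant $c_0\ge1$ with the following property. Let $K_1$ be a number field, let $x\ge x_0(K_1)$, and let $L/K_1$ be a finite abelian extension whose conductor has norm at most $x^{1/c_0}$. Then the number $\pi_\sigma(x)$ of primes of $K_1$ with norm at most $x$ and given Frobenius $\sigma$ satisfies
\[
\tfrac12\bigl(\Li(x)-\Li(x^\beta)\bigr)\le [L:K_1]\,\pi_\sigma(x)\le 3\Li(x).
\]
Here $\beta$ is the maximum of $1/2$ and the real zeros of the $L$-functions of the real characters of $\Gal(L/K_1)$.
\end{theorem}

By Siegel's theorem for Hecke characters \cite{Fo}, if these real characters have conductors of norm at most $f$, then $1-\beta\gg_{K_1,\eps}f^{-\eps}$ for every $\eps>0$.

Put $\omega(n)=n/\varphi(n)$. For distinct positive integers $b,b'$, Brun's sieve \cite[Chapter~2]{HR} gives, with absolute constants,
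\begin{equation}\label{eq:brun}
\begin{aligned}
\#\{a\le y: ab+1\text{ prime}\}&\ll\omega(b)\,y/\log y,\\
\#\{a\le y: ab+1,\ ab'+1\text{ prime}\}&\ll\omega(bb'|b-b'|)^2\,y/\log^2y.
\end{aligned}
\end{equation}
We also recall that $\omega$ is submultiplicative and that $\sum_{n\le x}\omega(n)^6\ll x$.

\section{Covering the profinite solutions}

\subsection{Main theorem}
In this section we prove a refinement of Theorem~\ref{thm:cover-intro}. Fix an exponential sum $F$, a finite abelian extension $E/K$ unramified outside $S$, and $\tau\in\Gal(E/K)$.

\begin{theorem}\label{thm:cover}
Let $\eps>0$, and let $\cL_\infty$ be a set of rational primes with $\sum_{\ell\in\cL_\infty}1/\ell=\infty$. There is a finite set $\cL\subset\cL_\infty$ such that, for all large $X$, the set $Z(F)$ is a union of at most $X^\eps$ pieces. Each piece comes with a partition $\cP$ and an integer $N\ge X$ composed of primes in $\cL$, such that:
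\begin{enumerate}
\item the piece lies in one coset of $\Lambda_\cP+N\Zh^m$;
\item each of its points splits along $\cP$ modulo some prime $\qq\notin S$ with Frobenius $\tau$.
\end{enumerate}
\end{theorem}

The proof needs three lemmas.

\subsection{Determining one digit}
Let $\ell\nmid W$ be prime. For $\qq\notin S$ of norm $q\equiv1\bmod\ell$, the map $g\mapsto g^{(q-1)/\ell}\bmod\qq$ gives, up to scaling, a linear form on $\Gamma/\Gamma^\ell\cong\FF_\ell^r$. Several such primes are \emph{independent at $\ell$} if their forms are linearly independent.

A \emph{ratio} of $\cP$ is a character $\chi_i/\chi_j$ with $i,j$ in one block. Together the ratios give a homomorphism from $\ZZ^m$ to a power of $\Gamma/\mu_K$, with kernel $\Lambda_\cP$. Choose $\ell_0\ge W$ such that, for every $\cP$, the cokernel has no $\ell$-torsion for primes $\ell>\ell_0$.

\begin{lemma}\label{lem:digit}
Let $\ell>\ell_0$ be prime and $1\le e\le s$. Let $\qq_1,\dots,\qq_r\notin S$ be independent at $\ell$, with prime norms $q_\nu>q_0(\ell^e,t)$ such that $\ell^s\,\|\,q_\nu-1$. Suppose that the points of a set $V\subseteq\Zh^m$
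\begin{itemize}
\item split along $\cP$ modulo every $\qq_\nu$,
\item are mutually congruent modulo every $(q_\nu-1)/\ell^s$, and
\item lie in one coset of $\Lambda_\cP+\ell^{s-e}\Zh^m$.
\end{itemize}
Then $V$ meets at most $C_1^{rt}$ cosets of $\Lambda_\cP+\ell^s\Zh^m$.
\end{lemma}
\begin{proof}
Put $P=\ell^e$. For $z,z'\in V$ write $z-z'\equiv\lambda+\ell^{s-e}d\bmod\ell^s$, with $\lambda\in\Lambda_\cP$ and $d\in\ZZ^m$. Let $\psi$ be a ratio, let $\qq$ be one of the $\qq_\nu$, with norm $q$, and put $f=(q-1)/\ell^s$. The residue of $\psi(\lambda)^f$ is killed by both $W$ and $\ell^s$, so it is trivial. Therefore
\begin{equation}\label{eq:digit}
\psi(z-z')^f\equiv\psi(d)^{(q-1)/P}\pmod\qq.
\end{equation}
Since $f$ divides $z-z'$, the residue of $\psi(z-z')$ has $\ell$-power order. As $\ell\nmid f$, it is a $P$-th root of unity by \eqref{eq:digit}.

Fix $z_0\in V$. For a block $I$, a fixed $j\in I$, and $z\in V$, the residues $\xi_i=(\chi_i/\chi_j)(z-z_0)$ satisfy $\sum_{i\in I}c_i\chi_i(z_0)\xi_i=0$ in $\FF_q$, with no vanishing proper sub-sum. By Lemma~\ref{lem:roots}, the list of all $\xi_i$, over all blocks and all $r$ primes, takes at most $C_1^{rt}$ values.

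Suppose that $z$ and $z'$ give the same list. By \eqref{eq:digit}, each $g=\psi(d)$ is a $P$-th power modulo every $\qq_\nu$. Independence gives $g=g_1^\ell$ with $g_1\in\Gamma$, and $g_1$ is then a $(P/\ell)$-th power modulo every $\qq_\nu$. Repeating this gives $g\in\Gamma^P$. By the choice of $\ell_0$ we get $d\in\Lambda_\cP+P\ZZ^m$, and so $z-z'\in\Lambda_\cP+\ell^s\Zh^m$.
\end{proof}

\subsection{Primes with a common cofactor}
Two features of the next lemma are essential. The constant $c$ is independent of $Y$. The exponent $\kappa/Y$ is only linear in $1/Y$, which lets us exploit the divergence of $\sum1/\ell$.

\begin{lemma}\label{lem:primes}
Given integers $h,H\ge1$, there are $\kappa,c\in(0,1)$ and $Y_0$ such that the following holds whenever $Y\ge Y_0$ and $y\ge y_0(Y)$. Let $\ell_1,\dots,\ell_h\in[Y,2Y]$ be distinct primes, let $s_i\ge1$ satisfy $\ell_i^{s_i}\le y^{\kappa/Y}$, and put $Q=\prod\ell_i^{s_i}$. For each $i$, let $G_i$ be a set of at most $H$ non-trivial classes in $\Gamma/\Gamma^{\ell_i}$. Call $\qq\notin S$ \emph{suitable} if it has prime norm $q$ and Frobenius $\tau$ and if, for every $i$,
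\[
\ell_i^{s_i}\,\|\,q-1\quad\text{and no element of $G_i$ is an $\ell_i$-th power modulo $\qq$.}
\]
Then for at least $cy$ integers $a\in[\sqrt y,y]$ there is a suitable prime of norm $ajQ+1$ with $1\le j\le\log y$.
\end{lemma}
\begin{proof}
Put $n_K=[K:\QQ]$ and $\kappa=1/(4hc_0n_K)$, and let $d_E$ be the absolute discriminant of $E$. Take $Y_0>\max(d_E,W)$ large enough that $\omega(Q)\le2$. The constants $c_1,c_2$ below are positive and independent of $Y$.

Fix $j\le\log y$ coprime to $d_EQ$, and put
\[
x=jQy+1,\qquad \Pi=\frac{x}{\varphi(jQ)\log x}.
\]
Then $x\le y^{3/2}$ and $\Pi\ge y/(2\log y)$.

The extension $E(\zeta_{jQ})/K$ has group $\Gal(E/K)\times(\ZZ/jQ)^\times$, and its conductor has norm $O((jQ)^{n_K})\le y^{1/c_0}$. A real Dirichlet character modulo $jQ$ is defined modulo $j\ell_1\cdots\ell_h$. So Siegel's theorem gives $1-\beta\gg_Y(\log y)^{-1/2}$, and $\Li(x^\beta)=o(\Li(x))$. Only $O(\sqrt x)$ primes of norm at most $x$ lie in $S$ or have non-prime norm. By Theorem~\ref{thm:TZ}, at least $\Pi/(3[E:K])$ primes $\qq\notin S$ have Frobenius $\tau$ and prime norm $q\le x$ with $q\equiv1\bmod jQ$.

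We now discard the unsuitable ones. Let $\ell=\ell_i$. By Theorem~\ref{thm:TZ} for $K(\zeta_{jQ\ell})/K$, at most $4\Pi/\ell$ of these primes have $\ell^{s_i+1}\mid q-1$.

Next let $g$ represent a class in $G_i$, and put $K_1=K(g^{1/\ell})$. For given $Y$ there are finitely many such fields. The extension $K_1/K$ has degree $\ell$ and is not Galois, because $[K(\zeta_\ell):K]=\ell-1$. Hence $K_1(\zeta_{jQ})/K_1$ has degree $\varphi(jQ)$. Its conductor has norm at most
\[
(jQ)^{\ell n_K}\le(\log y)^{2Yn_K}\,y^{2h\kappa n_K}\le y^{1/c_0}.
\]
If $g$ is an $\ell$-th power modulo one of our primes $\qq$, then $\ell$ primes of $K_1$ lie above $\qq$. They have norm $q$ and split completely in $K_1(\zeta_{jQ})$. By Theorem~\ref{thm:TZ}, this happens for at most $4\Pi/\ell$ primes $\qq$.

In all we discard at most $4h(H+1)\Pi/Y$ primes, which is less than half of them if $Y_0$ is large. At most $n_K$ primes share a norm. So $ajQ+1$ is the norm of a suitable prime for at least $c_1y/\log y$ integers $a\in[\sqrt y,y]$.

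There are at least $c_2\log y$ choices of $j$. Let $\rho(a)$ count those that work for $a$, so that $\sum_a\rho(a)\ge c_1c_2y$. By \eqref{eq:brun},
\[
\sum_a\rho(a)^2\ll\frac{y}{\log y}\sum_{j\le\log y}\omega(j)+\frac{y}{\log^2y}\sum_{j'<j\le\log y}\omega(j)^2\omega(j')^2\omega(j-j')^2\ll y,
\]
with absolute constants. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{A colouring lemma}
Let $A$ be a finite non-empty set. An \emph{$i$-frame} is an element of $A^h$ with its $i$-th entry left blank. Given a partial colouring of $A^h$ with colours $1,\dots,h$, an $i$-frame \emph{reaches} $a\in A$ if filling the blank with $a$ gives a tuple of colour $i$.

\begin{lemma}\label{lem:colour}
Let $0<\eta<1$, and suppose that at most $\frac12\eta^h|A|^h$ tuples are uncoloured. Then, for some $i$, there is a set of at most $\lceil2h\log(1/\eta)\rceil$ $i$-frames that together reach all but at most $\eta|A|$ elements of $A$.
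\end{lemma}
\begin{proof}
Start with $A_1=\dots=A_h=A$. As long as every $|A_i|>\eta|A|$, at least half of $A_1\times\dots\times A_h$ is coloured. So some colour $i$ occupies a proportion at least $1/(2h)$ of this product. By averaging, some $i$-frame reaches at least $|A_i|/(2h)$ elements of $A_i$. Select that frame and remove those elements from $A_i$. Once $i$ has been used $\lceil2h\log(1/\eta)\rceil$ times we have $|A_i|\le\eta|A|$, so the process stops as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}

\textbf{Step 1: parameters.}
List the partitions as $\cP_1,\dots,\cP_h$. If there are none, then $Z(F)$ is empty. Otherwise put $J=hr$, and take $\kappa,c,Y_0$ from Lemma~\ref{lem:primes} with $H=2^J$. We may assume $Y_0>\ell_0$. Choose $\eta\in(0,1)$ with
\[
\bigl(m+1+6h(4m+1)\bigr)\eta\le\eps .
\]
Put $\delta=\eta^h/4$, $R_1=\lceil2h\log(1/\eta)\rceil$ and $C=2^JR_1C_1^{rt}$. Choose positive integers $w,R,e$ with
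\[
w\ge\max(h^2/\delta,\ hR_1/\eta),\qquad J(1-c)^R\le\delta/2,\qquad 2C\le2^{\eta e}.
\]

A \emph{batch} $B$ is a set of $w$ primes of $\cL_\infty$ in an interval $(Y_B,2Y_B]$, where $Y_B\ge Y_0$ is a power of two. Its \emph{weight} is $w/Y_B$. Divide the primes of $\cL_\infty$ in each such interval into batches, leaving fewer than $w$ over. The leftover primes have a convergent sum of reciprocals. We can therefore fix finitely many disjoint batches of total weight
\[
\sigma\ge\frac{6h(JR+2)}{\kappa\eta}.
\]
Let $\cL$ be their union.

Now let $X$ be large, and define $y$ by $X=y^{\kappa\sigma/(6h)}$. For each batch put
\[
n_B=\Bigl\lfloor\frac{\kappa\log y}{eY_B\log(2Y_B)}\Bigr\rfloor,\qquad L_B=\prod_{\ell\in B}\ell^{en_B}.
\]
Then $\ell^{en_B}\le y^{\kappa/Y_B}$ for $\ell\in B$, and
\begin{equation}\label{eq:LB}
y^{\kappa w/(3Y_B)}\le L_B\le y^{\kappa w/Y_B}.
\end{equation}
A \emph{digit} of $B$ is a pair $(\ell,s)$ with $\ell\in B$ and $s\in\{e,2e,\dots,en_B\}$. Its \emph{size} is $\ell^e$. Let $A_B$ be the set of digits of $B$. The product of all their sizes is $L_B$, and the product of the sizes of any $\eta|A_B|$ or fewer is at most $L_B^{2\eta}$.

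\medskip\noindent\textbf{Step 2: a few cofactors serve most tuples of digits.}
Choose integers $a_{\nu,\rho}\in[1,y]$, for $\nu\le J$ and $\rho\le R$, independently and uniformly at random. Put
\[
D=\operatorname{lcm}(1,\dots,\lfloor\log y\rfloor)\prod_{\nu,\rho}a_{\nu,\rho},\qquad\text{so that}\quad D\le y^{JR+2}\le X^\eta .
\]
Consider a tuple $((\ell_i,s_i))_i\in A_B^h$ with distinct $\ell_i$, and let $Q=\prod\ell_i^{s_i}$. Call it \emph{served} if there are $J$ primes $\qq\notin S$ such that:
\begin{itemize}
\item each has Frobenius $\tau$ and prime norm $q>\sqrt y$, with $\ell_i^{s_i}\,\|\,q-1$ for all $i$ and with $(q-1)/Q$ dividing $D$;
\item any $r$ of them are independent at every $\ell_i$.
\end{itemize}

We look for these primes one at a time. At stage $\nu$, take each $i$ and each set of at most $r-1$ earlier primes, and put into $G_i$ a non-trivial class of $\Gamma/\Gamma^{\ell_i}$ killed by the forms of those primes. Then $|G_i|\le2^J$, and any suitable prime preserves independence. By Lemma~\ref{lem:primes}, the probability that none of $a_{\nu,1},\dots,a_{\nu,R}$ yields a suitable prime is at most $(1-c)^R$. So the tuple fails to be served with probability at most $\delta/2$.

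Call a batch \emph{good} if at most $\delta|A_B|^h$ of its tuples with distinct primes are not served. By Markov's inequality, each batch is good with probability at least $1/2$. We can thus fix the $a_{\nu,\rho}$ so that the good batches have total weight at least $\sigma/2$. We also fix $J$ serving primes for every served tuple. None of these choices depends on a solution $z$.

The tuples with a repeated prime form a proportion at most $h^2/w\le\delta$. So in a good batch, all but a proportion $2\delta=\eta^h/2$ of the tuples are served.

\medskip\noindent\textbf{Step 3: the record of a solution.}
Let $z\in Z(F)$. A served tuple has $hr$ serving primes, so there is an $i$ such that $z$ splits along $\cP_i$ modulo at least $r$ of them. Give the tuple one such colour $i$.

Lemma~\ref{lem:colour} assigns to each good batch a colour and at most $R_1$ frames. Some colour $i$ is assigned to a set $\mathcal B$ of batches of total weight at least $\sigma/(2h)$. Put $\cP=\cP_i$ and $N=\prod_{B\in\mathcal B}L_B$. By \eqref{eq:LB},
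\[
X\le N\le X^{6h}.
\]
At least one digit is reached, so $z$ splits along $\cP$ modulo a prime with Frobenius $\tau$.

The \emph{record} of $z$ consists of the following data.
\begin{enumerate}
\item[(a)] The colour $i$, the set $\mathcal B$, and the frames of the batches in $\mathcal B$. There are $(\log y)^{O(1)}\le X^\eta$ possibilities.
\item[(b)] The class of $z$ modulo $D$. There are at most $X^{m\eta}$ possibilities.
\item[(c)] The class of $z$ modulo $\ell^{en_B}$, for each $B\in\mathcal B$ and each $\ell\in B$ occurring in a frame. At most $hR_1\le\eta w$ primes occur per batch, so there are at most $N^{2m\eta}$ possibilities.
\item[(d)] The set of digits reached by the frames. There are at most $2^T$ possibilities, where $T$ is the total number of digits of the batches in $\mathcal B$.
\end{enumerate}
Since $2^{eT}\le N$, the choice of $e$ gives $(2C)^T\le N^\eta$.

\medskip\noindent\textbf{Step 4: counting.}
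Fix a record and consider the solutions that have it. Run through the digits $(\ell,s)$ of the batches in $\mathcal B$, with $s$ increasing for each $\ell$. At $(\ell,s)$, refine the class of $z$ modulo $\Lambda_\cP+\ell^{s-e}\Zh^m$ to its class modulo $\Lambda_\cP+\ell^s\Zh^m$.

An unreached digit allows at most $\ell^{em}$ refinements. Together these digits contribute a factor of at most $N^{2m\eta}$.

At a reached digit, first sort the solutions according to a frame that reaches it, and according to $r$ serving primes of the resulting tuple modulo which $z$ splits along $\cP$. This gives at most $2^JR_1$ groups. For each of these primes, (b) and (c) determine $z$ modulo $(q-1)/\ell^s$. Also $q>\sqrt y>q_0(\ell^e,t)$, since $\cL$ and $e$ are fixed. Lemma~\ref{lem:digit} applies to each group, so there are at most $C$ refinements.

After the last digit, the Chinese Remainder Theorem determines $z$ modulo $\Lambda_\cP+N\Zh^m$. Take as pieces the sets of solutions with a given record and a given such class. Their number is at most
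\[
X^{(m+1)\eta}\,\bigl(X^{6h}\bigr)^{(4m+1)\eta}\le X^\eps .
\]
This proves Theorem~\ref{thm:cover}, and with it Theorem~\ref{thm:cover-intro}. \qed

\section{Local-global principles in families}
We now treat the last variable of $F$ as a parameter $k$. An integer $k$ gives a locally soluble equation exactly when it is the last coordinate of a point of $Z(F)$. Call $\cP$ \emph{moving} if some vector of $\Lambda_\cP$ has non-zero last coordinate. If $\cP$ is not moving, then $k$ is constant modulo $N\ge X$ on any piece with partition $\cP$. Such a piece accounts for at most three integers $|k|\le X$.

\subsection{The unconditional results}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $F=U(n_1,\dots,n_s)-v_k$, and let $\nu$ be the given root. Suppose that $d\in\Lambda_\cP$ has non-zero last coordinate. The character $\nu^k$ shares a block with another character. That character cannot come from $v$, which is non-degenerate. It cannot come from $U$, by the hypothesis on $\nu$. So no partition is moving, and Theorem~\ref{thm:cover-intro} gives the result.
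\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
A profinite solution lies in one class modulo $W$, so we may treat each class of $(n,k)$ modulo $W$ separately. This replaces the roots by their $W$-th powers, which generate a torsion-free group. After collecting terms and enlarging $S$, we have
\[
F(n,k)=\sum_ia_i\lambda_i^n-\sum_jb_j\nu_j^k+c .
\]
Here the $\lambda_i\ne1$ are distinct, the $\nu_j\ne1$ are distinct, and the term $c$ is omitted if it is zero. The hypothesis on $v$ ensures that there is at least one $\nu_j$.

Let $\cP$ be moving, and take $(d_1,d_2)\in\Lambda_\cP$ with $d_2\ne0$. The numbers $\nu_j^{d_2}$ are distinct and different from $1$. As no block is a singleton, $d_1\ne0$. The $\lambda_i^{d_1}$ are then also distinct and different from $1$. Hence $c=0$ and, after renumbering, the blocks pair $\lambda_i^n$ with $\nu_i^k$. Define
\[
\gamma_{\cP,i}(n,k)=\frac{a_i\lambda_i^n}{b_i\nu_i^k}\in\Gh\qquad\bigl((n,k)\in\Zh^2\bigr).
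\]

The integer points at which all $\gamma_{\cP,i}$ equal $1$ are zeros of $F$. They form a coset of $\Lambda_\cP$ or the empty set, so their last coordinates form an arithmetic progression or the empty set. Let $\cT$ be the union of these sets over all moving $\cP$. Then item~1 holds, and the closure $\overline\cT$ is open in $\Zh$.

Profinite completion is exact on finitely generated abelian groups, and these groups embed in their completions. So the profinite points at which all $\gamma_{\cP,i}$ equal $1$ form the closure of the integer ones, and they have $k\in\overline\cT$.

Consider the compact set $Z_0=\{(n,k)\in Z(F):k\notin\overline\cT\}$, and let $z_0\in Z_0$. For each moving $\cP$, choose $i$ with $\gamma_{\cP,i}(z_0)\ne1$. Apply Lemma~\ref{lem:kummer} to these elements to obtain $M,K',E,\tau$. No point of $z_0+M\Zh^2$ then splits along a moving partition modulo any of the primes in that lemma.

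Now apply Theorem~\ref{thm:cover} over $K'$, adding the primes dividing $M$ to those above $S$. By its item~2, every piece meeting $z_0+M\Zh^2$ has a partition that is not moving. So this neighbourhood of $z_0$ accounts for at most $3X^\eps$ integers $|k|\le X$ when $X$ is large. Finitely many such neighbourhoods cover $Z_0$, which proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incl}]
By Theorem~\ref{thm:values}, the set $\ZZ\setminus\cT$ has density zero. It is a union of arithmetic progressions, so it is empty.
\end{proof}

\subsection{Families without shift factors}
The $p$-adic Schanuel Conjecture asserts that if $x_1,\dots,x_n\in\mathbb C_p$ lie in the domain of $\exp$ and are linearly independent over $\QQ$, then the $x_i$ and the $\exp x_i$ generate a field of transcendence degree at least $n$. We assume it in this subsection. The next lemma recasts arguments from \cite{BOPW} and \cite{Ba}.

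\begin{lemma}\label{lem:schanuel}
Let $\mu_1,\dots,\mu_\rho\in\Gamma$ be multiplicatively independent. Let $A_1,\dots,A_g$ be non-zero Laurent polynomials over $K$ in $\rho$ variables with no common factor, and let $b\in\Zh\setminus\ZZ$. There is a finite subset of $\Gh\setminus\{1\}$ with the following property: if $\lf\notin S$ and all $A_i(\mu_1^b,\dots,\mu_\rho^b)$ vanish in $K_\lf$, then some element of the subset is congruent to $1$ modulo $\lf$.
\end{lemma}
\begin{proof}
Let $\lf$ be such a prime, lying above $\ell$, and let $b_\ell\in\ZZ_\ell$ be the $\ell$-component of $b$. As the $A_i$ have no common factor, the point $x=(\mu_i^b)_i\in K_\lf^\rho$ has transcendence degree at most $\rho-2$. For a suitable integer $f\ge1$, the numbers $l_i=\log\mu_i^f$ satisfy $\exp l_i=\mu_i^f$ and $\exp(b_\ell l_i)=x_i^f$. They span a $\QQ$-space $V$ of dimension $\rho$, and by the conjecture they are algebraically independent.

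Suppose that $b_\ell\notin\QQ$, and put $\iota=\dim(V\cap b_\ell V)$. If $\iota\ge2$, then $b_\ell=f_1(l)/f_2(l)=f_3(l)/f_4(l)$ for rational linear forms $f_j$ with $f_2,f_4$ independent. Then $f_1f_4=f_2f_3$ identically, so $f_2\mid f_1$ and $b_\ell\in\QQ$. Thus $\iota\le1$, and $\iota=1$ forces $b_\ell\in\QQ(l)$. It follows that $\QQ(l,b_\ell,x)$ has transcendence degree at most $\rho+(1-\iota)+(\rho-2)$. This is less than $\dim(V+b_\ell V)=2\rho-\iota$, contrary to the conjecture.

So $b_\ell\in\QQ$, and for every $\theta\in\langle\mu_1,\dots,\mu_\rho\rangle$ some positive power of $\theta^b\in K_\lf$ lies in $\langle\theta\rangle$. Take two terms of a minimal vanishing sub-sum of $A_1(x)$. The quotient of their monomials is $\theta^b$, for one of finitely many $\theta$ of infinite order.

By Laurent's theorem \cite{La}, a homogeneous linear equation has, up to scaling, finitely many solutions without vanishing sub-sums in a group of finite rank. So $\theta^b$ belongs to a finite set of algebraic numbers independent of $\lf$. (This is the finiteness of twisted rational zeros \cite{BLNOW}.) Hence $\theta^{a'b-a}=1$ in $K_\lf$ for one of finitely many triples $(\theta,a,a')$ with $a,a'\in\ZZ$ and $a'\ge1$. Since $b\notin\ZZ$, each $\theta^{a'b-a}$ is non-trivial in $\Gh$.
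\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $Z^*\subseteq Z(F)$ be the compact set on which $F$ vanishes in $\OO_\pp$ for all $\pp\notin S$. If $F(n,k)=0$ is soluble modulo every non-zero ideal, then $k$ is the last coordinate of a point of $Z^*$.

Each $\Lambda_\cP$ is either zero or of the form $\ZZ d$, with $d$ in a finite set $\mathcal D$ of primitive vectors. For $d\in\mathcal D$, choose a basis $d,d^*$ of $\ZZ^2$, and let $b_d(z)$ be the $d^*$-coordinate of $z$. Grouping the characters by their value $\theta$ at $d$ gives
\[
F(z)=\sum_\theta\chi_\theta(z)A_\theta(z),\qquad\chi_\theta(d)=\theta .
\]
The $A_\theta$ are non-zero Laurent polynomials in $\mu_1^{b_d(z)},\dots,\mu_\rho^{b_d(z)}$, for multiplicatively independent $\mu_i$. They have no common factor, since $F$ has no shift factor.

By the Skolem--Mahler--Lech theorem, $F$ vanishes identically on only finitely many lines $z_1+\ZZ d$ with $z_1\in\ZZ^2$ and $d\in\mathcal D$. Let $\cT$ be the union of the arithmetic progressions that arise as their sets of last coordinates. The last coordinates of $Z^*$ outside $\overline\cT$ form a compact set. It is enough to show that this set has Haar measure zero in $\Zh$, because the integers in a compact null set have density zero. We cover it by countably many null sets.

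\textbf{Case 1:} $b_d(z)\in\ZZ$ for some $d\in\mathcal D$. Then $z$ lies on one of the countably many lines $z_1+\Zh d$ with $z_1\in\ZZ^2$. If $F$ vanishes identically on the line, then $k$ is constant on it or lies in $\overline\cT$. Otherwise $j\mapsto F(z_1+jd)$ is an exponential sum in one variable with all $\Lambda_\cP=0$. Its profinite zeros form a null set by Theorem~\ref{thm:cover-intro}, and so do the corresponding $k$.

\textbf{Case 2:} $b_d(z)\notin\ZZ$ for all $d\in\mathcal D$. Lemmas~\ref{lem:schanuel} and~\ref{lem:kummer} and Chebotarev's theorem give a set $\cL_\infty$ with $\sum1/\ell=\infty$, and for each $\ell\in\cL_\infty$ a prime $\lf\mid\ell$ outside $S$, such that for every $d$ some $A_\theta(z)$ is non-zero in $K_\lf$. Take $\cL\subset\cL_\infty$ from Theorem~\ref{thm:cover}, with $E=K$ and $\eps=1/2$.

For $\ell\in\cL$ and $d\in\mathcal D$, consider the $K_\lf$-valued functions
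\[
\partial^jF=\sum_\theta(\log_\lf\theta)^j\chi_\theta A_\theta\qquad(j\ge0).
\]
The numbers $\log_\lf\theta$ are distinct, because the $\theta$ lie in a torsion-free group of $\lf$-adic units. By Vandermonde's determinant there is a $j\ge1$ with $\partial^{j-1}F(z)=0\ne\partial^jF(z)$.

Let $z',z''$ be zeros of $\partial^{j-1}F$ in $z+M\Zh^2$, and write the $\ell$-component of $z'-z''$ as $\alpha d+\alpha^*d^*$. If $M$ is sufficiently divisible, then $|\partial^jF(z'')|=|\partial^jF(z)|$, and Taylor's formula gives
\[
0=\alpha\,\partial^jF(z'')+O(|\alpha^*|_\ell+|\alpha|_\ell^2).
\]
Taking $M$ more divisible if necessary, we obtain
\begin{equation}\label{eq:trans}
|z'-z''|_\ell\ll|b_d(z'-z'')|_\ell .
\end{equation}

Choose one $M$ that works for all pairs $(\ell,d)$. Let $V\ni z$ be the set of points of $Z^*\cap(z+M\Zh^2)$ at which all these functions $\partial^{j-1}F$ vanish. It is specified by finitely many primes, the orders $j$ and a residue class, so only countably many sets $V$ occur.

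Two points of $V$ in the same piece of Theorem~\ref{thm:cover} either agree modulo $N$ or have the same $b_d$ modulo $N$ for some $d\in\mathcal D$. All prime factors of $N$ lie in $\cL$. So by \eqref{eq:trans}, the part of $V$ in each piece lies in one class modulo an integer $\gg N\ge X$. The last coordinates of $V$ thus have outer measure $O(X^{-1/2})$ for all large $X$, and form a null set.
\end{proof}

\subsection{Key examples}

\begin{example}
Theorem~\ref{thm:incl} fails if $u$ has a repeated root. Take $u_n=n2^n$ and $v_k=3^k$ over $\ZZ[1/6]$. The sequence $u$ takes every value modulo every squarefree odd integer: treat the prime factors $p$ in increasing order, fix $n$ modulo $p-1$ compatibly with earlier choices, and solve for $n$ modulo $p$. However, $v_0=1$ is not a term of $u$.
\end{example}

\begin{example}\label{ex:shift}
Suppose that a simple LRS $u$ had a zero modulo every non-zero ideal but no integer zero. After passing to a subsequence, its roots generate a torsion-free group. Every member of the family $F(n,k)=u_{n-k}$ would then violate the local-global principle. So Theorem~\ref{thm:general}, without its hypothesis on shift factors, would imply Conjecture~\ref{conj}.
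\end{example}

\section{Closing remarks}

\subsection{Effectivity}
The proof of Theorem~\ref{thm:cover} uses the congruence $F(z)\equiv0$ only at the serving primes. There are $(\log X)^{O(1)}$ of these, each of norm at most $y^{3/2}\le X$. So in Theorem~\ref{thm:many}, a single squarefree ideal of norm $\exp((\log X)^{O(1)})$ witnesses insolubility for all but $O(X^\eps)$ of the integers $|k|\le X$. As written, our implied constants are ineffective, because of the appeal to Siegel's theorem.

\subsection{What remains of the Skolem Conjecture}
We have not proved Conjecture~\ref{conj}. Our method compares profinite solutions with one another and shows that they cannot be numerous. A counterexample might have just one profinite solution, and then there would be nothing to compare it with. For the same reason, we cannot show that the exceptional set in Theorem~\ref{thm:values} is finite. We also use the same solution at many primes at once, so our results do not address Bacik's conjectures \cite{Ba} on solubility modulo individual primes and prime powers.

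\end{document}
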